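\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Tight Frames and Local Discrimination]{Tight Frames and the Number of Copies Needed to Distinguish Orthogonal States Locally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every fixed number $n\ge2$ of parties, the order of growth of the number of copies needed to identify with certainty one of $N$ orthogonal pure states by local operations and classical communication. In the worst case it is $N^{1-1/n}$; for two parties it is $\sqrt N$. Walgate, Short, Hardy and Vedral proved in 2000 that $N-1$ copies suffice, and asked whether more than two are ever needed. Our lower bound comes from a perturbation of the standard product basis and holds for all separable measurements. It gives a basis for three qubits which needs at least three copies, and it shows that $N-1$ is optimal up to a logarithm when the number of parties is unrestricted. The upper bound rests on the existence of tight frames on an ellipsoid, in a form which allows a small set of bad vectors to be avoided.
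\end{abstract}

\maketitle

\section*{Introduction}

Orthogonal quantum states can always be told apart by a measurement on the whole system. Bennett et al.\ \cite{Be} showed in 1999 that this may fail, even for product states, when the system is shared among parties who are limited to local operations and classical communication (LOCC). In 2000, Walgate, Short, Hardy and Vedral \cite{WSHV} proved that any \emph{two} orthogonal pure states, shared among any number of parties, can be distinguished by LOCC. Using one copy of the unknown state to eliminate each wrong candidate, they deduced that $N-1$ copies suffice for $N$ orthogonal pure states. They asked how many copies are really needed, and in particular whether any set needs more than two.

The four Bell states need exactly two copies \cite{GKRSS}, \cite{WSHV}. Banik et al.\ \cite{BGA} found bases for two qubits which need three if the copies must be measured one at a time. For product states, Shu \cite{Sh} lowered the upper bound to about $N/4$. Mixed states behave differently, since two orthogonal mixed states may be indistinguishable with any finite number of copies \cite{Ba}. To our knowledge, no set of pure states was known to need three copies under unrestricted LOCC, and no general upper bound of smaller order than $N$ was known, even for two parties.

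We recall the definitions. All Hilbert spaces are complex and finite dimensional. A \emph{measurement} is a finite family of positive operators $E_i$ with sum $I$. The outcome $i$ \emph{excludes} a vector $\psi$ if $E_i\psi=0$, which means that it never occurs in the state $\psi$. The measurement \emph{distinguishes} a set of vectors if every outcome excludes all but at most one of them.

Let $\hs=\hs_1\otimes\cdots\otimes\hs_n$, where party $s$ holds $\hs_s$. In an \emph{LOCC protocol} the parties take turns operating on their own factors and announcing the outcomes, and each operation may depend on the earlier outcomes. The resulting measurement is \emph{separable}: each $E_i$ is a sum of tensor products of positive operators (see \cite{CLMOW}). When $t$ copies are available, party $s$ holds $\hs_s^{\otimes t}$ and may act on it jointly, and the vectors to be distinguished are the $\psi^{\otimes t}$. We write $t_n(N)$ for the least $t$ such that every orthonormal set of $N$ vectors, in every tensor product of $n$ spaces, can be distinguished by LOCC with $t$ copies.

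The problem can be viewed as one about frames. A \emph{Parseval frame} is a family of vectors with $\sum v_iv_i^*=I$, so it is the same thing as a measurement by rank-one operators. Dykema, Freeman, Kornelson, Larson, Ordower and Weber \cite{DFKLOW} proved that every ellipsoid contains a tight frame, by choosing vectors on each of which a given quadratic form takes its mean value. For a measurement, this turns an inequality which holds on average into one which holds for \emph{every} outcome, as discrimination without error requires. The proof in \cite{WSHV} uses a complex version of the same principle to preserve the inner product of two states. We use it to preserve a quantity which measures how many of the states remain robustly independent.

Throughout, $v^*$ is the functional determined by a vector $v$. For an operator $X$, we write $\|X\|$ for the operator norm and $\|X\|_2$ for the Hilbert--Schmidt norm. The partial trace over a factor $\mathcal K$ is $\tr_{\mathcal K}$.

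\section{Theorems}\label{thms}

We prove three theorems. The first supplies the sets which need many copies, and its proof is in Section \ref{construction}.

\begin{theorem}\label{lower}
Let $t,d_1,\ldots,d_n$ be positive integers, and let $m=\sum_s(d_s-1)$. There is an orthonormal basis of $\C^{d_1}\otimes\cdots\otimes\C^{d_n}$, containing a vector $\psi_0$, with the following property. No set consisting of $\psi_0$ and more than $tm$ other basis vectors can be distinguished with $t$ copies by a separable measurement.
\end{theorem}

For three qubits and $t=2$ we have $tm=6$, and there are seven basis vectors besides $\psi_0$. Thus two copies do not always suffice.

The second theorem says how much can be achieved with a single copy. The protocol of \cite{WSHV} is only guaranteed to exclude one candidate. The proof is in Section \ref{exclusion}.

\begin{theorem}\label{onecopy}
Let $n,N\ge2$, and let $\psi_1,\ldots,\psi_N$ be orthonormal vectors in $\hs_1\otimes\cdots\otimes\hs_n$. There is an LOCC protocol on one copy, with finitely many rounds, every outcome of which excludes at least
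\[
\frac{N^{1/n}}{5\cdot10^7\,n^4}
\]
of the vectors.
\end{theorem}

The bound does not depend on the dimensions of the spaces. We have not tried to optimize the constant. In Section \ref{copies} we combine the first two theorems to obtain the main result.

\begin{theorem}\label{main}
For all $n,N\ge2$,
\[
\frac{1}{2n}\,N^{1-1/n}\ \le\ t_n(N)\ \le\ 10^8\,n^4\,N^{1-1/n}.
\]
If $n\ge\log_2N$, then
\[
\frac{N-1}{\lceil\log_2N\rceil}\ \le\ t_n(N)\ \le\ N-1 .
\]
\end{theorem}

The last inequality is the one from \cite{WSHV}. The lower bounds hold even for separable measurements on all the copies together, while the upper bounds use LOCC on one copy at a time. For fixed $n$, therefore, neither joint measurements on the copies nor the passage from LOCC to separable measurements changes the order of growth.

\section{A Construction of Bases Which Need Many Copies}\label{construction}

We perturb the standard product basis so that the vectors seen by party $s$ lie, to high accuracy, on $d_s-1$ projective lines through one point. On each line, a vector in $(\C^{d_s})^{\otimes t}$ defines a polynomial of degree at most $t$, and this limits the number of states it can exclude. The perturbation destroys orthogonality. By using a different scale for each line, we can restore it with corrections too small to affect the count.

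Fix $t,d_1,\ldots,d_n$ and put $D=\prod_s d_s$. Let $e_0,\ldots,e_{d_s-1}$ be the standard basis of $\C^{d_s}$. For an index $k=(k_1,\ldots,k_n)$ with $0\le k_s<d_s$, put $\mathbf e_k=e_{k_1}\otimes\cdots\otimes e_{k_n}$. We write $0$ for the index $(0,\ldots,0)$.

Assign to the $m$ pairs $(s,i)$ with $1\le i<d_s$ the weights $1,\,t+2,\ldots,(t+2)^{m-1}$, in any order. Denote these weights by $w(s,i)$, and set
\[
w(s,0)=0,\qquad w(k)=\sum_sw(s,k_s).
\]
The integers $w(k)$ are distinct. We write $l\succ k$ if $w(l)>w(k)$.

\begin{lemma}\label{weights}
If $l\succ k$, then
\[
w(l)-w(k)\ \ge\ 1+t\sum_{s:\,l_s\ne k_s}w(s,k_s).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the sum on the right. Cancel from $w(l)$ and $w(k)$ the terms with $l_s=k_s$. The remaining nonzero terms are distinct powers of $t+2$. The largest of them, say $(t+2)^r$, exceeds the sum of all smaller powers, so it belongs to $w(l)$. Hence $\sigma\le((t+2)^r-1)/(t+1)$, and $w(l)-w(k)\ge(t+2)^r-\sigma\ge1+t\sigma$.
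\end{proof}

Let $\ep>0$ be small. In this section limits are taken as $\ep\to0$, and implied constants depend only on $t,d_1,\ldots,d_n$. Define
\[
a_{s,k}=\begin{cases}e_{k_s}+w(k)\,\ep^{w(s,k_s)}e_0&\text{if }k_s\ne0,\\ e_0&\text{if }k_s=0.\end{cases}
\]
Let $g_{s,k}$ be the operator on $\C^{d_s}$ which sends $e_{k_s}$ to $a_{s,k}$ and fixes the other basis vectors. Put $G_k=g_{1,k}\otimes\cdots\otimes g_{n,k}$. Then $G_k\to I$, and
\begin{equation}\label{entries}
\mathbf e_j^*\,G_k\mathbf e_l=O\big(\ep^{|w(j)-w(l)|}\big).
\end{equation}
Indeed, this entry vanishes unless $j$ is obtained from $l$ by changing some coordinates to $0$, and in that case it is a constant times $\ep^{w(l)-w(j)}$.

\begin{lemma}\label{orth}
For all sufficiently small $\ep$ there are mutually orthogonal vectors
\begin{equation}\label{xk}
x_k=G_k\Big(\mathbf e_k+\sum_{l\succ k}c_{kl}\,\mathbf e_l\Big),\qquad c_{kl}=O\big(\ep^{w(l)-w(k)}\big).
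\end{equation}
\end{lemma}

\begin{proof}
We construct the vectors in decreasing order of $w(k)$. Suppose that $x_l$ has been defined for all $l\succ k$. Then $x_l\to\mathbf e_l$. By \eqref{entries}, \eqref{xk} and the triangle inequality for the exponents, $\mathbf e_j^*x_l=O(\ep^{|w(j)-w(l)|})$ for every $j$. In the same way, the numbers $A_{lj}=x_l^*G_k\mathbf e_j$ satisfy
\[
A_{lj}=O\big(\ep^{|w(j)-w(l)|}\big),\qquad A_{ll}\to1.
\]
Write $c_{kj}=\ep^{w(j)-w(k)}y_j$. The conditions $x_l^*x_k=0$ become the square system
\[
\sum_{j\succ k}\ep^{w(j)-w(l)}A_{lj}\,y_j=-\ep^{w(k)-w(l)}A_{lk}\qquad(l\succ k).
\]
Its coefficients and right sides are bounded. The diagonal coefficients tend to $1$, and those with $j\succ l$ tend to $0$. So the determinant tends to $1$, and Cramer's rule gives a bounded solution.
\end{proof}

The vectors $\psi_k=x_k/\|x_k\|$ form an orthonormal basis, and $\psi_k\to\mathbf e_k$.

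\begin{proposition}\label{count}
Let $\gamma=\frac12D^{-t/2}$. The following holds for all sufficiently small $\ep$. If $u_s\in(\C^{d_s})^{\otimes t}$ are unit vectors and $u=u_1\otimes\cdots\otimes u_n$ satisfies $|u^*\mathbf e_0^{\otimes t}|\ge\gamma$, then $u$ is orthogonal to at most $tm$ of the vectors $\psi_k^{\otimes t}$.
\end{proposition}

\begin{proof}
Each factor of $u^*\mathbf e_0^{\otimes t}=\prod_su_s^*e_0^{\otimes t}$ has modulus at most $1$, and hence at least $\gamma$. For $1\le i<d_s$, consider the polynomial
\[
p_{s,i}(z)=u_s^*(e_i+ze_0)^{\otimes t}.
\]
It has degree $t$, and its leading coefficient has modulus at least $\gamma$.

Call $k$ \emph{exceptional} if, for some $s$ with $i=k_s\ne0$, the point $w(k)\ep^{w(s,i)}$ is at distance less than $\frac12\ep^{w(s,i)}$ from a root of $p_{s,i}$. Since the $w(k)$ are distinct integers, each root of each polynomial accounts for at most one $k$. So at most $tm$ indices are exceptional.

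Let $k$ be any other index. Factoring the polynomials gives
\begin{equation}\label{factor}
|u_s^*a_{s,k}^{\otimes t}|\ \ge\ \gamma\,2^{-t}\ep^{t\,w(s,k_s)}
\end{equation}
when $k_s\ne0$, and this inequality also holds when $k_s=0$. We show that $u^*x_k^{\otimes t}\ne0$. With $c_{kk}=1$, formula \eqref{xk} gives
\[
u^*x_k^{\otimes t}=\sum_{l^1,\ldots,l^t\succeq k}\ \prod_{r=1}^tc_{kl^r}\ \prod_{s=1}^nu_s^*\big(g_{s,k}e_{l^1_s}\otimes\cdots\otimes g_{s,k}e_{l^t_s}\big).
\]
The term with $l^1=\cdots=l^t=k$ is $T=\prod_su_s^*a_{s,k}^{\otimes t}$, which is not zero.

Consider any other term, and let $\Delta$ be the set of $s$ such that $l^r_s\ne k_s$ for some $r$. For $s\notin\Delta$, the factor belonging to $s$ is exactly the corresponding factor of $T$. For $s\in\Delta$ it is $O(1)$. By \eqref{xk} and \eqref{factor}, the ratio of this term to $T$ is $O(\ep^\nu)$, where
\[
\nu=\sum_{r=1}^t\big(w(l^r)-w(k)\big)-t\sum_{s\in\Delta}w(s,k_s).
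\]
Applying Lemma \ref{weights} to each $l^r\ne k$ and adding, we get $\nu\ge1$. Thus $u^*x_k^{\otimes t}=T(1+O(\ep))$. The implied constant is independent of $u$, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Choose $\ep$ so small that Proposition \ref{count} applies and $\|\psi_0^{\otimes t}-\mathbf e_0^{\otimes t}\|\le\gamma$. Suppose that a separable measurement on $t$ copies distinguishes a set $\mathcal S$ of basis vectors which contains $\psi_0$. Splitting its operators into rank-one product operators, we obtain
\[
I=\sum_u\lambda_u\,uu^*,
\]
where the $u$ are unit product vectors and $\lambda_u>0$. Each $u$ is orthogonal to $\psi^{\otimes t}$ for all but at most one $\psi\in\mathcal S$.

Taking traces gives $\sum\lambda_u=D^t$, while $\sum\lambda_u|u^*\psi_0^{\otimes t}|^2=1$. Hence some $u$ has $|u^*\psi_0^{\otimes t}|\ge2\gamma$. This $u$ satisfies $|u^*\mathbf e_0^{\otimes t}|\ge\gamma$, and it is orthogonal to $\psi^{\otimes t}$ for every other $\psi\in\mathcal S$. By Proposition \ref{count}, $|\mathcal S|-1\le tm$.
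\end{proof}

\begin{remark}
The use of product vectors orthogonal to all but one of the states goes back to Chefles \cite{Ch}. The separable measurements with a given number of outcomes form a compact set. Consequently the least probability of error for the sets in Theorem \ref{lower} is positive, and it remains positive for all nearby bases. In particular, limits of LOCC protocols also fail. This probability is very small, however, because our basis is close to the standard one. The theorem concerns identification with certainty.
\end{remark}

\section{Tight Frames and Exclusion Measurements}\label{exclusion}

In the protocol for Theorem \ref{onecopy}, all the parties but one measure with suitably chosen Parseval frames. The remaining party then holds one of $N$ known vectors, which need not be orthogonal, and excludes many of them.

We first construct the frames. When $W$ is positive definite, the next lemma gives a tight frame on an ellipsoid, as in \cite[Theorem 1]{DFKLOW}. What we need in addition is that a fixed proportion of the vectors can be discarded, provided that the others are rescaled.

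\begin{lemma}\label{frame}
Let $W$ be a self-adjoint operator with orthonormal eigenbasis $f_1,\ldots,f_d$. Let $\Omega$ be the set of vectors $\zeta=\sum_a\zeta_af_a$ with $\zeta_a=\pm1$. Then $\zeta^*W\zeta=\tr W$ for every $\zeta\in\Omega$. If $\Omega_0\subseteq\Omega$ and $|\Omega_0|>\frac{323}{324}|\Omega|$, then there are $c_\zeta\ge0$ such that $\{\sqrt{c_\zeta}\,\zeta:\zeta\in\Omega_0\}$ is a Parseval frame.
\end{lemma}

\begin{proof}
The first assertion is immediate. Suppose that $I$ is not in the convex hull of $\{\zeta\zeta^*:\zeta\in\Omega_0\}$. By separation there is an operator $A$, real and symmetric in the basis $f_a$, such that $q(\zeta)=\zeta^*A\zeta-\tr A$ is negative on $\Omega_0$.

Give $\Omega$ the uniform probability. Then $q$ is a nonzero polynomial of degree two in independent signs, and $\E q=0$. Bonami's lemma \cite[Chapter 9]{OD} gives $\E q^4\le81(\E q^2)^2$ for every such polynomial. H\"older's inequality $(\E q^2)^3\le(\E|q|)^2\,\E q^4$ then yields
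\[
\E q^2\le81(\E|q|)^2=324\,(\E\max(q,0))^2\le324\,\E q^2\cdot\mathbb P(q>0).
\]
So $\mathbb P(q>0)\ge1/324$, which contradicts the size of $\Omega_0$.
\end{proof}

\begin{lemma}\label{product}
Let $W$ be a self-adjoint operator on $\mathcal K_1\otimes\cdots\otimes\mathcal K_r$ with $\tr W\ge0$. Then the $r$ parties can carry out by LOCC a measurement whose operators have the form $hh^*$ with $h^*Wh\ge0$.
\end{lemma}

\begin{proof}
The first party applies Lemma \ref{frame}, with $\Omega_0=\Omega$, to the partial trace of $W$ over the other factors. For each vector $v$ of the resulting frame, $(v^*\otimes I)W(v\otimes I)$ has nonnegative trace. After the outcome $v$, the other parties continue with this operator in place of $W$.
\end{proof}

We record the candidate states as the columns of an operator $X$ defined on $\C^N$. If $s_1\ge s_2\ge\cdots$ are its singular values and $R>0$, put
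\[
S_R(X)=\sum_i\min\Big(s_i^2,\frac{\|X\|_2^2}{R}\Big).
\]
For $0<\theta\le1$, we say that $X$ is \emph{$(\theta,R)$-spread} if $S_R(X)\ge\theta\|X\|_2^2$. This property is preserved when $X$ is multiplied by a scalar, and when $\theta$ or $R$ is decreased. An isometry on $\C^N$ is $(1,N)$-spread. If $X$ is $(\theta,R)$-spread and $\|X\|_2=1$, then truncating the singular values gives contractions $U,V$ and an operator $Y$ with
\begin{equation}\label{trunc}
Y=UX=XV,\qquad \theta\le\|Y\|_2^2\le1,\qquad\|Y\|^2\le1/R.
\end{equation}

\begin{lemma}\label{spread}
Let $U$ and $V$ be contractions.
\begin{enumerate}
\item[(i)] For every $Z$, we have $S_R(X)\ge2\re\tr(Z^*XV)-\|Z\|_2^2-R\|Z\|^2$.
\item[(ii)] If $X\ne0$ and $Z=UXV$, then $S_R(X)\ge\|Z\|_2^2-\dfrac{R\,\|Z^*Z\|_2^2}{4\|X\|_2^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1\ge z_2\ge\cdots$ be the singular values of $Z$, and let $\mu=\|X\|_2^2/R$.

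(i) By von Neumann's trace inequality, $|\tr(Z^*XV)|\le\sum s_iz_i$. Let $r$ be the number of $i$ with $s_i^2>\mu$. Then
\[
2\sum_{i\le r}s_iz_i\le2\sqrt r\,\|X\|_2\|Z\|\le r\mu+R\|Z\|^2,
\qquad
2\sum_{i>r}s_iz_i\le\sum_{i>r}s_i^2+\|Z\|_2^2 .
\]
Adding these gives (i).

(ii) Here $z_i\le s_i$, so $\min(s_i^2,\mu)\ge\min(z_i^2,\mu)\ge z_i^2-z_i^4/(4\mu)$. Now sum over $i$.
\end{proof}

Suppose that $X:\C^N\to\mathcal K\otimes\mathcal K'$, where one party holds $\mathcal K$ and one or more other parties share $\mathcal K'$. For $v\in\mathcal K$ and $h\in\mathcal K'$, put
\[
X_v=(v^*\otimes I)X,\qquad X^h=(I\otimes h^*)X.
\]
The columns of these operators are the unnormalized candidate states after the outcomes $vv^*$ and $hh^*$, respectively.

\begin{proposition}\label{step}
Let $X$ be nonzero and $(\theta,R)$-spread. Let $0<\eta<\theta/2$ and $M\ge1$. Then at least one of the following holds.
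\begin{enumerate}
\item[(a)] The parties sharing $\mathcal K'$ have an LOCC measurement, with operators $hh^*$, such that every $X^h$ is $(\eta/2,M)$-spread.
\item[(b)] There is a Parseval frame for $\mathcal K$ such that $X_v$ is $(\theta-2\eta,R')$-spread for every frame vector $v$, where $R'=\eta^2R/(250M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $\|X\|_2=1$, and take $Y=XV$ as in \eqref{trunc}. Let $\sigma=\tr_{\mathcal K}YY^*$. Let $P$ be the spectral projection of $\sigma$ for the eigenvalues greater than $M/R$, and let $Q=I-P$.

Case 1: $\tr P\sigma\ge\eta$. For $h\in\mathcal K'$ we have
\[
\tr\big((Y^{Ph})^*Y^h\big)=\|Y^{Ph}\|_2^2=h^*P\sigma h,\qquad
M\|Y^{Ph}\|^2\le\frac MR\|Ph\|^2\le h^*P\sigma h.
\]
Since $Y^h=X^hV$, Lemma \ref{spread}(i) with $Z=\frac12Y^{Ph}$ gives
\[
S_M(X^h)\ge\tfrac12\,h^*P\sigma h.
\]
The operator $W=P\sigma-\eta\tr_{\mathcal K}XX^*$ has nonnegative trace. By Lemma \ref{product}, there is an LOCC measurement on $\mathcal K'$ with $h^*P\sigma h\ge\eta\|X^h\|_2^2$ for every outcome. This proves (a).

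Case 2: $\tr P\sigma<\eta$. For $v\in\mathcal K$ let $Z_v=QY_v=QX_vV$. Define a self-adjoint operator $W$ on $\mathcal K$ by
\[
v^*Wv=\|Z_v\|_2^2-(\theta-2\eta)\|X_v\|_2^2.
\]
Then $\tr W=\tr Q\sigma-\theta+2\eta\ge\eta$. Take $f_a$ and $\Omega$ as in Lemma \ref{frame}. Every $\zeta\in\Omega$ satisfies
\begin{equation}\label{onell}
\|X_\zeta\|_2^2\ \ge\ \|Z_\zeta\|_2^2\ \ge\ (\theta-2\eta)\|X_\zeta\|_2^2+\eta\ \ge\ \eta.
\end{equation}

Write $Z_a$ for $Z_{f_a}$, so that $Z_\zeta=\sum\zeta_aZ_a$. Averaging over $\Omega$ gives
\begin{align*}
\E\|Z_\zeta^*Z_\zeta\|_2^2
&=\Big\|\sum_aZ_a^*Z_a\Big\|_2^2+\sum_{a<b}\|Z_a^*Z_b+Z_b^*Z_a\|_2^2\\
&\le\Big\|\sum_aZ_a^*Z_a\Big\|_2^2+2\,\Big\|\sum_aZ_aZ_a^*\Big\|_2^2 .
\end{align*}
The two sums in the last line are $Y^*(I\otimes Q)Y$ and $Q\sigma Q$. Both are positive with trace at most $1$, and their norms are at most $1/R$ and $M/R$. So the average is at most $3M/R$.

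Let $\Omega_0$ be the set of $\zeta$ with $\|Z_\zeta^*Z_\zeta\|_2^2\le1000M/R$. By Markov's inequality its complement has probability at most $3/1000<1/324$. For $\zeta\in\Omega_0$, Lemma \ref{spread}(ii) and \eqref{onell} give
\[
S_{R'}(X_\zeta)\ge\|Z_\zeta\|_2^2-\frac{R'}{4\eta}\cdot\frac{1000M}{R}=\|Z_\zeta\|_2^2-\eta\ge(\theta-2\eta)\|X_\zeta\|_2^2 .
\]
Lemma \ref{frame} provides a Parseval frame consisting of multiples of vectors in $\Omega_0$. This proves (b).
\end{proof}

It remains to treat the last party. The following lemma is a weighted form of the restricted invertibility theorem of Bourgain and Tzafriri \cite{BT}; compare \cite{Y}. We include a proof for complex scalars, using the barrier method of Spielman and Srivastava \cite{SS}.

\begin{lemma}\label{ri}
Let $y_j$ be finitely many vectors, and let $p_j>0$ with $\sum p_j=1$. Suppose that $\rho=\sum p_jy_jy_j^*$ satisfies $\tr\rho\ge\theta>0$ and $\|\rho\|\le\mu$. Then there are $K=\lfloor\theta/(8\mu)\rfloor$ of the vectors whose Gram matrix is at least $(\theta/8)I$.
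\end{lemma}

\begin{proof}
Let $T$ be a matrix whose columns are some of the $y_j$. For $b>0$ smaller than all the eigenvalues of $T^*T$, put
\[
B=T(T^*T-bI)^{-1}T^*,\qquad\varphi_T(b)=\tr\rho B.
\]
The nonzero eigenvalues of $B$ are $\lambda/(\lambda-b)$, where $\lambda$ runs over the eigenvalues of $T^*T$, and its eigenvectors do not depend on $b$. Hence $\varphi_T$ is nondecreasing and convex, and $b\varphi_T'(b)=\tr\rho(B^2-B)$.

Let $b_k=\theta/4-k\mu/2$, so that $b_k>\theta/8$ for $k\le K$. We show by induction on $k\le K$ that some $T$ with $k$ columns satisfies $T^*T>b_kI$ and $\varphi_T(b_k)\le2\mu k$. For $k=0$ we take the empty matrix, with $B=0$. Given $T$ for some $k<K$, let $b=b_{k+1}$. By convexity,
\begin{equation}\label{shift}
\varphi_T(b)\le2\mu k-\frac\mu2\varphi_T'(b)\le\frac\theta4.
\end{equation}
Put
\[
\alpha_j=\|y_j\|^2-b-y_j^*By_j,\qquad\beta_j=y_j^*(I-B)\rho(I-B)y_j\ge0.
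\]
If $\alpha_j>0$, the Schur complement formula shows that adjoining $y_j$ to $T$ keeps the Gram matrix greater than $bI$. It also shows that $B$ increases by $\alpha_j^{-1}(I-B)y_jy_j^*(I-B)$, so that $\varphi_T(b)$ increases by $\beta_j/\alpha_j$. Now
\begin{align*}
\sum p_j\alpha_j&=\tr\rho-b-\varphi_T(b)\ge\tfrac12\tr\rho,\\
\sum p_j\beta_j&\le\mu\tr\rho(I-B)^2\le\mu\big(\tr\rho+b\varphi_T'(b)\big).
\end{align*}
Both bounds remain true if the terms with $\alpha_j\le0$ are omitted. Since $b\le\frac14\tr\rho$, some $j$ has $\alpha_j>0$ and $\beta_j/\alpha_j\le2\mu+\frac\mu2\varphi_T'(b)$. With \eqref{shift}, this completes the induction. No index is chosen twice, because the Gram matrix stays invertible.
\end{proof}

The passage from a decomposition of a Gram matrix to an exclusion measurement appears in \cite{JRS}. The decomposition in the next proof is known from the theory of multilevel coherence \cite{Ri}.

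\begin{proposition}\label{last}
If $X:\C^N\to\mathcal K$ is nonzero and $(\theta,M)$-spread, then there is a measurement on $\mathcal K$ every outcome of which excludes at least $\theta^2M/64-2$ columns of $X$.
\end{proposition}

\begin{proof}
Assume that $\|X\|_2=1$, and let $K=\lfloor\theta M/8\rfloor$. If $K\le1$ there is nothing to prove. Take $U$ as in \eqref{trunc}, with $R=M$. For the nonzero columns $x_j$ of $X$, put $p_j=\|x_j\|^2$ and $y_j=Ux_j/\|x_j\|$. Then $\rho=YY^*$, so Lemma \ref{ri} applies with $\mu=1/M$. Let $T$ have as its columns the $K$ unit vectors $x_j/\|x_j\|$ with the selected indices. Since $U$ is a contraction, $\Gamma=T^*T\ge(\theta/8)I$.

Let $L=\lfloor\theta(K-1)/8\rfloor$ and $\delta=L/(K-1)$. Then $L\ge\theta^2M/64-2$, and
\[
C=(\Gamma-\delta I)/(1-\delta)
\]
is positive with unit diagonal. For a set $J$ consisting of $K-L$ of the selected indices, let $C_J$ be obtained from $C$ by replacing the rows and columns outside $J$ by zeros.

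A uniformly random $J$ contains a given index with probability $(K-L)/K$. It contains two given indices with probability $(1-\delta)(K-L)/K$. Therefore
\[
\Gamma=(1-\delta)C+\delta I=c\sum_JC_J
\]
for a constant $c>0$. The positive operators $E_J=c\,T\Gamma^{-1}C_J\Gamma^{-1}T^*$ add up to the projection onto the range of $T$. As $T^*E_JT=c\,C_J$, the operator $E_J$ excludes the $L$ selected columns outside $J$. We complete the measurement with the complementary projection, which excludes all $K$ selected columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onecopy}]
Put
\[
\eta=\frac1{4n},\qquad M=\frac{\eta^2N^{1/n}}{250},\qquad
\ell=\frac{(\eta/2)^2M}{64}=\frac{N^{1/n}}{16384000\,n^4}.
\]
It suffices to exclude $\ell/3$ vectors. If $\ell\le3$, we use the protocol of \cite{WSHV} which distinguishes $\psi_1$ from $\psi_2$. Each of its outcomes excludes at least one of these two. So assume that $\ell>3$, which implies $M\ge1$.

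We proceed in stages. At stage $s$, the parties $1,\ldots,s-1$ have measured, and the candidate states are the columns of an operator $X:\C^N\to\hs_s\otimes\cdots\otimes\hs_n$ which is
\[
\big(1-2(s-1)\eta,\ N^{1-(s-1)/n}\big)\text{-spread}.
\]
The first parameter always exceeds $1/2$. At stage $1$ we take the isometry with columns $\psi_j$. If an outcome ever produces the zero operator, it excludes all $N$ vectors and we stop.

For $s<n$, apply Proposition \ref{step} with $\mathcal K=\hs_s$. Our choice of $M$ gives $R'=RN^{-1/n}$. If (b) holds, party $s$ measures and we reach stage $s+1$. Otherwise (a) holds. The parties $s+1,\ldots,n$ then measure, and party $s$ is left with an $(\eta/2,M)$-spread operator. If we reach stage $n$, then party $n$ is left with a $(1/2,N^{1/n})$-spread operator, which is also $(\eta/2,M)$-spread.

In either case the one party who has not measured applies Proposition \ref{last}. Every final outcome then excludes at least $\ell-2\ge\ell/3$ of the vectors $\psi_j$.
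\end{proof}

\section{The Number of Copies}\label{copies}

\begin{proof}[Proof of Theorem \ref{main}]
For the lower bounds, let $t=t_n(N)$, and choose any $d_1,\ldots,d_n$ whose product is at least $N$. Take $\psi_0$ and $N-1$ other vectors from the basis in Theorem \ref{lower}. This set can be distinguished by LOCC with $t$ copies, so
\begin{equation}\label{dims}
N-1\le t\sum_s(d_s-1).
\end{equation}
With every $d_s=\lceil N^{1/n}\rceil$, this gives
\[
t\ge\frac{N-1}{nN^{1/n}}\ge\frac{N^{1-1/n}}{2n}.
\]
If $n\ge\log_2N$, take $\lceil\log_2N\rceil$ of the $d_s$ equal to $2$ and the others equal to $1$. Then \eqref{dims} gives $t\ge(N-1)/\lceil\log_2N\rceil$.

For the upper bound, let $c=(5\cdot10^7n^4)^{-1}$. As long as $r\ge2$ candidates remain, apply Theorem \ref{onecopy} to them on a fresh copy and discard those which are excluded. The true state is never discarded. The number of candidates falls to some $r'\le r-cr^{1/n}$, and by concavity
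\[
r^{1-1/n}-(r')^{1-1/n}\ge\Big(1-\frac1n\Big)r^{-1/n}(r-r')\ge\frac c2.
\]
Hence at most $(2/c)N^{1-1/n}=10^8n^4N^{1-1/n}$ copies are used. Each copy removes at least one candidate, so the number used is also at most $N-1$.
\end{proof}

\begin{corollary}
Each of the spaces $\C^2\otimes\C^2\otimes\C^2$ and $\C^3\otimes\C^4$ has an orthonormal basis which cannot be distinguished by LOCC with two copies. For $d\ge2$, the least number of copies which suffices for every orthonormal basis of $\C^d\otimes\C^d$ lies between $(d+1)/2$ and $Cd$, where $C$ is an absolute constant.
\end{corollary}

\begin{proof}
For the first statement, apply Theorem \ref{lower} with $t=2$, noting that $7>2\cdot3$ and $11>2\cdot5$. If $t$ copies suffice for every orthonormal basis of $\C^d\otimes\C^d$, the same theorem gives $d^2-1\le2t(d-1)$. The upper bound is Theorem \ref{main} with $n=2$ and $N=d^2$.
\end{proof}

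\begin{remark}
Theorem \ref{main} determines the order of $t_n(N)$ for each fixed $n$, but it does not give the exact dependence on $n$. In particular, we do not know whether $\sup_nt_n(N)$ has order $N/\log N$, order $N$, or an order in between. Our construction allows the basis vectors to be entangled, so it also leaves open the growth rate for sets of product states, the case studied in \cite{Sh}.
\end{remark}

\end{document}
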